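\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ug}{\mathfrak u}
\newcommand{\ag}{\mathfrak a}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\title{A short proof of the universal Kobayashi--Hitchin correspondence\\
on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
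L\"ubke and Teleman proved that an oriented holomorphic pair on a compact
Hermitian manifold is polystable if and only if it has a Hermitian--Einstein
reduction. We give a short proof of this theorem in full generality. The
perturbed equation is solved by one application of the Leray--Schauder theorem.
A single monotone quantity yields the uniform estimates, the destabilizing
reduction and the converse implication. The regularity theorem of Uhlenbeck and
Yau for weakly holomorphic subbundles, which the original proof quotes, is
proved here directly, without the theory of separately meromorphic functions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A holomorphic vector bundle on a compact Hermitian manifold has a
Hermitian--Einstein metric exactly when it is polystable. The existence of the
metric is due to Donaldson \cite{Do} on algebraic surfaces, to Uhlenbeck and Yau
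\cite{UY} on K\"ahler manifolds, and to Buchdahl \cite{Bu} and Li and Yau
\cite{LY} in the non-K\"ahler case. There are similar theorems for bundles with a
section, with a Higgs field, or with prescribed determinant.

\paragraph{The universal correspondence.}
L\"ubke and Teleman \cite{LT} found one statement containing all of these. Take
an exact sequence $1\to G\to\hat G\to G_0\to1$ of complex reductive groups, and a
holomorphic action of $\hat G$ on a K\"ahler manifold $F$, with a moment map
$\mu$ for a maximal compact subgroup $K\subset G$. An \emph{oriented pair}
consists of a holomorphic $\hat G$-bundle with prescribed associated
$G_0$-bundle, and a holomorphic section $\varphi$ of the associated $F$-bundle.
Their theorem says that the pair is polystable if and only if the bundle has a
reduction to a maximal compact subgroup whose Chern connection $A$ satisfies
\[
{\rm pr}_{i\kg}(i\Lambda F_A)+i\mu(\varphi)=0 .
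\]
The induced reduction of the $G_0$-bundle can be prescribed. The two implications
are Theorems \ref{easy} and \ref{hard} below.

\paragraph{Earlier work, and what is simplified.}
On K\"ahler manifolds, correspondences for general structure groups were obtained
in \cite{Ba,Mu,BGM}, and polystable pairs on curves are treated in \cite{GGM}.
The recent approach of Wang, Yang and Yau \cite{WYY} concerns vector bundles, and
uses a continuity argument and the subsheaf construction of \cite{UY}. The only
proof we know in the above generality is that of \cite{LT}. We keep its outline,
which combines the perturbed equation of \cite{UY}, Simpson's rescaled limit
\cite{Si}, and the monotonicity of the moment map along rays, as in \cite{Mu}.
Four things change.

\begin{enumerate}
\item \emph{There is no continuity method.} In \cite{LT} one constructs a special
initial reduction, inverts the linearized equation, and integrates a differential
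inequality for the $L^p_2$-norm along the path of solutions. We let the
perturbation parameter go to $+\infty$, where the relevant compact map becomes
zero. The Leray--Schauder theorem then applies at once. It needs only the maximum
principle and a gradient bound.

\item \emph{One monotone function does the bookkeeping.} The function $W_t$ in
\eqref{W} equals the Hermitian--Einstein expression, paired with a section, at
$t=0$. At $t=\infty$ its integral is the weight in the stability condition. No
local diagonalization is needed, and the weak holomorphy of the limit is just the
finiteness of $W_\infty$.

\item \emph{The structure group is never reduced.} Automorphisms are handled by a
maximality argument. Reductivity of the stabilizer is not used in the existence
proof, and so turns out to follow from the other polystability conditions.

\item \emph{Weakly holomorphic subbundles are treated from scratch.} The proofs
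of their regularity in \cite{UY,Po}, and its use in \cite{LT}, rest on a theorem
about separately meromorphic functions \cite{UY,Sh}. We show instead that small
energy at one scale implies holomorphy, using orthogonal polynomials in one
variable. The remaining singular set is so small that Levi's classical extension
theorem removes it.
\end{enumerate}

Several ingredients are borrowed. The gradient bound is known for vector bundles
\cite{BS,JW}, and proofs by rescaling go back to \cite{Do}; we include a short
one. Working relative to a maximal torus of automorphisms is familiar from
extremal metrics \cite{Sz}. The polynomial expansion in the Appendix is an
elementary case of the method used by Bernstein and Siciak for separately
holomorphic functions, see \cite{JP}. Bounding a singular set by small energy
regularity is standard for harmonic maps \cite{SU}. Caniato \cite{Ca} uses it for
weakly pseudoholomorphic maps, through a monotonicity formula which, on complex
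manifolds, he obtains with the help of \cite{Sh}; we need no monotonicity
formula. The removability of the singular set is also known, see \cite{Ri}.

\paragraph{Plan of the article.}
Section \ref{S1} recalls the definitions. Section \ref{S2} introduces $W_t$ and
proves that the equation implies polystability. Section \ref{S3} proves the
converse. The Appendix is independent of the other sections.

\paragraph{Conventions and quoted results.}
Signs are those of \cite{LT}, and $L^p_k$ denotes a Sobolev space. Groups need not
be connected. No result of \cite{LT} or \cite{UY} is assumed. Besides linear
elliptic theory \cite{GT}, basic complex analytic geometry \cite{De} and the
structure of parabolic subgroups, we quote Gauduchon's theorem, the
Leray--Schauder theorem, a density theorem from measure theory, and Levi's
theorem. Each is stated where it is used.

\section{Oriented pairs and their stability}\label{S1}

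\subsection{The data}

Let $(X,g)$ be a compact connected Hermitian manifold of dimension $n$, with
fundamental form $\omega$. On functions put $\square=i\Lambda\db\partial$. This
operator is non-negative at a local maximum. By Gauduchon's theorem \cite{Ga}
there is a smooth function $c>0$ with $\partial\db(c\,\omega^{n-1})=0$. We
normalize it so that $d\nu=c\,vol_g$ has the same total mass as $vol_g$. Then
\begin{equation}\label{gaud}
\int_X\square u\,d\nu=0\qquad\text{for all smooth functions }u .
\end{equation}

Let $1\to G\to\hat G\to G_0\to1$ be as above. Choose maximal compact subgroups
$K\subset\hat K$ of $G$ and $\hat G$, and put $K_0=\hat K/K$. Let $h$ be an
invariant symmetric $\C$-bilinear form on $\hat\g$ which is positive definite on
$i\hat\kg$, and let ${\rm pr}:\hat\g\to\g$ be the orthogonal projection. Write
$v\mapsto v^*$ for the conjugation fixing $i\hat\kg$. We set $(u,v)=h(u,v^*)$, and
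$(\alpha,\alpha')=i\Lambda\,h(\alpha\wedge\alpha'^*)$ for $\hat\g$-valued
$(1,0)$-forms. We also fix a faithful representation $\hat G\subset GL(V)$ in
which $\hat K$ is unitary.

For $\xi\in i\kg$ the operator $\ad\xi$ is self-adjoint. Let $\ug(\xi)\subset\g$ be
the sum of its negative eigenspaces, let $U(\xi)=\exp\ug(\xi)$, and let $Z(\xi)$ be
the centralizer of $\xi$ in $\hat G$. The parabolic subgroup
$\hat G(\xi)=U(\xi)\rtimes Z(\xi)$ is the stabilizer in $\hat G$ of the flag formed
by the sums $V_{\le\lambda}$ of the eigenspaces of $\xi$ with eigenvalue at most
$\lambda$. We use two standard facts. First,
$\hat K/Z_{\hat K}(\xi)=\hat G/\hat G(\xi)$, so this quotient is a closed complex
submanifold of a flag manifold of $V$. Second,
\begin{equation}\label{unip}
u\mapsto\Ad_u\xi\quad\text{is a diffeomorphism from $U(\xi)$ onto $\xi+\ug(\xi)$.}
\end{equation}

Let $\hat G$ act holomorphically on a complex manifold $F$ with a $K$-invariant
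K\"ahler metric $g_F$. Let $\mu$ be a $\hat K$-equivariant moment map for the
$K$-action, and put $m=i\mu:F\to i\kg$. The moment map equation says that
\begin{equation}\label{grad}
\text{the gradient of the function $(m,\xi)$ is the vector field $\xi^\#$,}
\qquad\xi\in i\kg .
\end{equation}
So $(m(e^{t\xi}y),\xi)$ is non-decreasing in $t$. Its limit at $+\infty$ is denoted
by $\lambda^\xi(y)\in\R\cup\{\infty\}$. As in \cite{LT}, the action is assumed
\emph{energy complete}: if $\lambda^\xi(y)<\infty$, then $e^{t\xi}y$ converges in
$F$. This is needed only for the next lemma, due to Teleman \cite{Te} (see also
\cite[\S1.1]{LT}).

\begin{lm}\label{parinv}
$\lambda^\xi(\gamma y)=\lambda^\xi(y)$ for all $\gamma\in\hat G(\xi)$.
\end{lm}
\begin{proof}
By symmetry we may assume that $e^{t\xi}y$ has a limit $y_0$. Then
$e^{t\xi}\gamma y\to\gamma_0y_0$, where $\gamma_0$ is the $Z(\xi)$-component of
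$\gamma$. The orbit $Z(\xi)y_0$ consists of zeros of $\xi^\#$, so $(m,\xi)$ is
locally constant on it. This function is invariant under $Z_{\hat K}(\xi)$, which
meets every component of $Z(\xi)$. Hence it is constant on the orbit.
\end{proof}

From now on $\beta=(\hat Q,\varphi)$ is an oriented pair. Thus $\hat Q$ is a
holomorphic $\hat G$-bundle on $X$ inducing the prescribed bundle $Q_0=\hat Q/G$,
and $\varphi$ is a holomorphic section of $\hat Q\times_{\hat G}F$. Sections of
associated bundles are regarded as equivariant maps on $\hat Q$. The
\emph{infinitesimal stabilizer} of $\beta$ is
\[
\g_\beta=\{v\in H^0(X,\hat Q\times_{\hat G}\g):\ v^\#(\varphi)=0\}.
\]

\subsection{Stable, semistable and polystable pairs}

Let $\xi\in i\kg$. A \emph{meromorphic reduction} $\rho$ to $\hat G(\xi)$ is a
meromorphic section of $\hat Q/\hat G(\xi)\to X$. It defines a holomorphic
$\hat G(\xi)$-bundle $\hat Q^\rho\subset\hat Q$ over the complement $X_\rho$ of an
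analytic set of codimension at least two. By Lemma \ref{parinv}, the formula
$\lambda^\xi(\varphi,\rho)(x)=\lambda^\xi(\varphi(q))$, $q\in\hat Q^\rho_x$,
defines a function on $X_\rho$. It is bounded below.

A $\hat K$-reduction $\hat P$ of $\hat Q$ reduces the holomorphic $Z(\xi)$-bundle
$\hat Q/U(\xi)\to\hat Q/\hat G(\xi)$ to $Z_{\hat K}(\xi)$. Let $B$ be the resulting
Chern connection. The \emph{weight} of $(\xi,\rho)$ is
\begin{equation}\label{weight}
w(\xi,\rho)=\int_{X_\rho}h(i\Lambda\rho^*F_B,\xi)\,d\nu
+\int_{X_\rho}\lambda^\xi(\varphi,\rho)\,d\nu\ \in\ \R\cup\{\infty\}.
\end{equation}
The first term is the one written $\frac{2\pi}{(n-1)!}\deg_g(\rho,h(\xi))$ in
\cite{LT}. Up to a constant it is the integral of the smooth form
$h(F_B,\xi)\wedge c\,\omega^{n-1}$ over the graph of $\rho$, a compact analytic
set, so it is finite. Changing $\hat P$ adds a $\partial\db$-exact form to
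$h(F_B,\xi)$. By Stokes' theorem on analytic sets, $w(\xi,\rho)$ is independent of
$\hat P$.

We say that $(\xi,\rho)$ \emph{splits} $\beta$ if $\rho$ is induced by a
holomorphic $Z(\xi)$-reduction of $\hat Q$ over all of $X$, and the section equal to
$\xi$ on this reduction belongs to $\g_\beta$. We call $\g_\beta$ \emph{reductive}
if there are a compact subgroup of $G$, with complexified Lie algebra
$\mathfrak b$, and a $Z_{\hat G}(\mathfrak b)$-reduction of $\hat Q$ on which
$\g_\beta$ becomes the algebra of constant $\mathfrak b$-valued maps.

\begin{dt}
The pair $\beta$ is \emph{semistable} if $w(\xi,\rho)\ge0$ for all $(\xi,\rho)$. It
is \emph{stable} if moreover $w(\xi,\rho)>0$ whenever $\xi\ne0$. It is
\emph{polystable} if it is semistable, $\g_\beta$ is reductive, and
$w(\xi,\rho)=0$ exactly when $(\xi,\rho)$ splits $\beta$.
\end{dt}

In \cite{LT}, $\xi$ runs over all $G$-conjugates of elements of $i\kg$. This gives
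the same notions, because conjugating $\xi$ and translating $\rho$ accordingly
changes neither the weight nor the splitting condition.

\begin{re}
In \cite{LT} the second integral in \eqref{weight} is written with $vol_g$. This
makes no difference, even if $g$ is not Gauduchon, because
$\lambda^\xi(\varphi,\rho)$ is almost everywhere constant whenever it is
integrable. Indeed, in a local holomorphic frame of $\hat Q^\rho$ it is the
increasing limit of $\phi_t=\frac1t\int_0^t(m(e^{\tau\xi}\varphi),\xi)\,d\tau$. By
\eqref{grad} and Cartan's formula,
$2it\,\partial\db\phi_t=(e^{t\xi}\varphi)^*\omega_F-\varphi^*\omega_F
\ge-\varphi^*\omega_F$. So an integrable limit agrees almost everywhere with a
plurisubharmonic function on $X_\rho$. This function extends across codimension two
to the compact manifold $X$, and is therefore constant.
\end{re}

\section{Hermitian--Einstein reductions}\label{S2}

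\subsection{The equation and a monotone function}

Let $\hat P$ be a $\hat K$-reduction of $\hat Q$, with Chern connection $A$ and
covariant derivative $d_A=\partial+\db$. Sections of $\hat P\times_{\hat K}i\kg$ are
called \emph{Hermitian}. They satisfy $\db s=(\partial s)^*$. The restriction of
$m\circ\varphi$ to $\hat P$ is a Hermitian section $m(\varphi)$, and so is
$k_A={\rm pr}(i\Lambda F_A)$.

\begin{dt}
The reduction $\hat P$ is \emph{Hermitian--Einstein} if $k_A+m(\varphi)=0$.
\end{dt}

For a smooth Hermitian section $s$, the reduction $e^{-s/2}\hat P$ induces the same
$K_0$-reduction of $Q_0$ as $\hat P$. It multiplies the metric of the vector bundle
$\mathcal V=\hat Q\times_{\hat G}V$ by $e^s$, so its curvature is
$F_A+\db\theta$, where
\begin{equation}\label{theta}
\theta=e^{-s}\partial e^s=\int_0^1e^{-\tau\ad s}\,\partial s\;d\tau .
\end{equation}
Transporting back to $\hat P$, we see that $e^{-s/2}\hat P$ is Hermitian--Einstein
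if and only if the Hermitian section
\begin{equation}\label{Phi}
\Phi(s)=\Ad_{e^{s/2}}\big(k_A+i\Lambda\db\theta\big)+m(e^{s/2}\varphi)
\end{equation}
vanishes. For a Hermitian section $\sigma$, smooth or of class $L^2_1$, and for
$t\ge0$, define a function on $X$ by
\begin{equation}\label{W}
W_t(\sigma)=\big(k_A+m(e^{t\sigma/2}\varphi),\sigma\big)
+\int_0^t\big|e^{-\frac\tau2\ad\sigma}\,\partial\sigma\big|^2d\tau .
\end{equation}
From the definition and \eqref{grad} we get
\begin{equation}\label{mono}
\begin{gathered}
W_0(\sigma)=(\Phi(0),\sigma),\qquad W_1(t\sigma)=tW_t(\sigma),\\
\frac{d}{dt}W_t(\sigma)=\tfrac12\big|\sigma^\#(e^{t\sigma/2}\varphi)\big|^2
+\big|e^{-\frac t2\ad\sigma}\partial\sigma\big|^2\ge0 .
\end{gathered}
\end{equation}
Let $W_\infty(\sigma)$ be the limit as $t\to\infty$. The integral
$\int_0^\infty e^{-\tau x}d\tau$ is $1/x$ for $x>0$, and is infinite for $x\le0$. So
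the last term of \eqref{W} has a finite limit exactly at the points where
\begin{equation}\label{pos}
\partial\sigma\ \text{ lies in the sum of the positive eigenspaces of }\ad\sigma ,
\end{equation}
and there the limit is $((\ad\sigma)^{-1}\partial\sigma,\partial\sigma)$.

The next two lemmas relate $W_t$ to the equation and to the weights.

\begin{lm}\label{ident}
Let $s$ be a smooth Hermitian section. Then
\[
(\Phi(s),s)=\tfrac12\square|s|^2+W_1(s).
\]
If $a\in\g_\beta$ is Hermitian and commutes with $s$, then
$(\Phi(s),a)=\square(s,a)+(\Phi(0),a)$.
\end{lm}
\begin{proof}
Let $b$ be a Hermitian section commuting with $s$. Then $\Ad_{e^{s/2}}b=b$, and
$h(\theta,b)=h(\partial s,b)$ by \eqref{theta}. The Leibniz rule gives
\[
(\Phi(s),b)=i\Lambda\db\,h(\partial s,b)+(\theta,\partial b)
+\big(k_A+m(e^{s/2}\varphi),b\big).
\]
For $b=s$ this is the first formula. For $b=a$ we have $\partial a=(\db a)^*=0$.
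Moreover $a^\#$ vanishes along the curve $e^{ts}\varphi$, so $(m,a)$ is constant on
this curve by \eqref{grad}. This gives the second formula.
\end{proof}

Given $(\xi,\rho)$, the intersection $\hat P\cap\hat Q^\rho$ is a
$Z_{\hat K}(\xi)$-bundle over $X_\rho$. Let $\sigma_{\xi,\rho}$ be the Hermitian
section over $X_\rho$ which equals $\xi$ on it.

\begin{lm}\label{CW}
$w(\xi,\rho)=\int_{X_\rho}W_\infty(\sigma_{\xi,\rho})\,d\nu$.
\end{lm}
\begin{proof}
Write $\sigma=\sigma_{\xi,\rho}$ and work in a local frame of
$\hat P\cap\hat Q^\rho$. Since $\hat Q^\rho$ is holomorphic, the $(0,1)$-part of the
connection form of $A$ has values in the Lie algebra of $\hat G(\xi)$. Hence
$A=B'+\alpha-\alpha^*$, where $B'$ commutes with $\xi$, and $\alpha$ is a
$(1,0)$-form with values in the positive eigenspaces of $\ad\xi$. The connection
$B'$ is unitary and induces the holomorphic structure of $\hat Q^\rho/U(\xi)$, so
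$B'=\rho^*B$. Now $\partial\sigma=-[\xi,\alpha]$, and
$h(F_A,\xi)=h(F_{B'},\xi)-h([\alpha\wedge\alpha^*],\xi)$. Therefore \eqref{pos}
holds, and
\[
h(i\Lambda F_{B'},\xi)=(k_A,\sigma)+([\xi,\alpha],\alpha)
=(k_A,\sigma)+((\ad\sigma)^{-1}\partial\sigma,\partial\sigma).
\]
Finally, $(m(e^{t\sigma/2}\varphi),\sigma)$ tends to $\lambda^\xi(\varphi,\rho)$.
\end{proof}

\begin{co}\label{autom}
Let $a\in\g_\beta$ be Hermitian. Then $a$ is parallel, and $a=\sigma_{\xi,\rho}$ for
some $(\xi,\rho)$ which splits $\beta$. If $\beta$ is semistable, then
$w(\xi,\rho)=\int_X(\Phi(0),a)\,d\nu=0$.
\end{co}
\begin{proof}
We have $\partial a=(\db a)^*=0$. So the values of $a$ on $\hat P$ form a single
$\hat K$-orbit; let $\xi$ be one of them. The set $\{q\in\hat Q:a(q)=\xi\}$ is a
holomorphic $Z(\xi)$-reduction, and it induces the required $\rho$. By
\eqref{mono}, $W_t(a)$ does not depend on $t$, so
$w(\xi,\rho)=\int_X(\Phi(0),a)\,d\nu$. If $\beta$ is semistable, this integral is
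non-negative for both $a$ and $-a$.
\end{proof}

\subsection{A Hermitian--Einstein reduction forces polystability}

Let $\mathcal K_{A,\varphi}$ be the group of parallel sections of
$\hat P\times_{\Ad}K$ which fix $\varphi$. Evaluation at a point of $\hat P$
identifies it with a closed subgroup of $K$, so it is compact. Its Lie algebra
$\kg_{A,\varphi}$ consists of the sections $ia$ with $a\in\g_\beta$ Hermitian. The
pair $(A,\varphi)$ is \emph{irreducible} if $\kg_{A,\varphi}=0$.

\begin{thry}\label{easy}
If $\beta$ has a Hermitian--Einstein reduction, with Chern connection $A$, then
$\beta$ is polystable. It is stable if and only if $(A,\varphi)$ is irreducible.
\end{thry}
\begin{proof}
Let $\hat P$ be this reduction, so that $W_0=0$. By \eqref{mono} and Lemma \ref{CW},
all weights are non-negative. If $w(\xi,\rho)=0$, then $\sigma=\sigma_{\xi,\rho}$
satisfies $d_A\sigma=0$ and $\sigma^\#(\varphi)=0$ on $X_\rho$. It extends
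holomorphically to a Hermitian element of $\g_\beta$, and $(\xi,\rho)$ splits
$\beta$ by Corollary \ref{autom}.

Conversely, suppose that $(\xi,\rho)$ splits $\beta$. Reduce the corresponding
$Z(\xi)$-bundle smoothly to $Z_{\hat K}(\xi)$, and extend the structure group to
$\hat K$. For this new $\hat K$-reduction $\sigma_{\xi,\rho}$ belongs to $\g_\beta$.
So $w(\xi,\rho)=0$, again by Corollary \ref{autom}.

Next let $v=a+ib\in\g_\beta$, with $a,b$ Hermitian for $\hat P$. As $v$ is
holomorphic and $k_A=-m(\varphi)$,
\[
\square|v|^2+|\partial v|^2=h(i\Lambda F_A,[v,v^*])=2\,([ib,m(\varphi)],a).
\]
By the equivariance of $m$ and \eqref{grad}, the right side is
$2g_F((ib)^\#,a^\#)$, evaluated at $\varphi$. This is $-2|a^\#(\varphi)|^2$, since
$v^\#(\varphi)=0$. Integrating, we find that $v$ is parallel and that
$a^\#(\varphi)=b^\#(\varphi)=0$. Thus $\g_\beta=\kg_{A,\varphi}\otimes\C$. All
elements of $\g_\beta$ are constant on a holonomy bundle of $A$, and their values
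there form the complexified Lie algebra $\mathfrak b$ of a compact group. The
holonomy bundle generates a $Z_{\hat G}(\mathfrak b)$-reduction. So $\g_\beta$ is
reductive, and $\beta$ is polystable.

If $\kg_{A,\varphi}=0$, then $\g_\beta=0$, and no $(\xi,\rho)$ with $\xi\ne0$ splits
$\beta$. So $\beta$ is stable. If $\kg_{A,\varphi}\ne0$, Corollary \ref{autom} gives
a vanishing weight with $\xi\neq0$.
\end{proof}

\section{Polystable pairs have Hermitian--Einstein reductions}\label{S3}

\begin{thry}\label{hard}
Suppose that $\beta$ is semistable and that every $(\xi,\rho)$ of weight zero splits
$\beta$; in particular, $\beta$ may be any polystable pair. Then every
$K_0$-reduction $P_0$ of $Q_0$ is induced by a Hermitian--Einstein reduction of
$\hat Q$.
\end{thry}

The proof occupies this section.

\subsection{The background reduction and the perturbed equation}

Call $(\hat P,\ag)$ \emph{admissible} if $\hat P$ is a $\hat K$-reduction inducing
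$P_0$, and $\ag\subset\g_\beta$ is a real vector space of commuting sections which
are Hermitian for $\hat P$. Reductions inducing $P_0$ exist, because the fibres of
$\hat G/\hat K\to G_0/K_0$ are contractible, and one can always take $\ag=0$. We fix
an admissible $(\hat P,\ag)$ with \emph{$\dim\ag$ as large as possible}. Let $T$ be
the closure of $\exp(i\ag)$ in $\mathcal K_{A,\varphi}$. It is a compact torus, and
a section is $T$-invariant exactly when it commutes with $\ag$.

For $\eps>0$ we consider the equation
\begin{equation}\label{pert}
\Phi(s)+\eps s=0 .
\end{equation}
The operator $\square=\frac i2\Lambda(\db\partial-\partial\db)$ acts on Hermitian
sections, with the same scalar symbol as on functions. It satisfies
\begin{equation}\label{box}
i\Lambda\db\partial s=\square s+\tfrac12[i\Lambda F_A,s],\qquad
(\square s,s)=\tfrac12\square|s|^2+|\partial s|^2 .
\end{equation}
Put $\Psi(x)=e^{x/2}\int_0^1e^{-\tau x}d\tau=\sinh(x/2)/(x/2)$. This function is even
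and positive, so $\Psi(\ad s)$ is invertible and preserves Hermitian sections. By
\eqref{theta}, \eqref{Phi} and \eqref{box},
\[
\Psi(\ad s)^{-1}\Phi(s)=\square s+f(s),
\]
where the value of $f(s)$ at $x$ is a smooth function of $(x,s(x),d_As(x))$. Since
$\Psi(\ad s)s=s$, equation \eqref{pert} is equivalent to
\begin{equation}\label{semi}
(\square+\eps)s=-f(s).
\end{equation}
For $p>2n$, every $L^p_2$-solution of \eqref{semi} with $\eps\ge0$ is smooth, by
Schauder estimates.

\subsection{A priori estimates}

Put $C_0=\sup|\Phi(0)|$.

\begin{lm}\label{apriori}
Every solution of \eqref{pert} satisfies
\[
\tfrac12\square|s|^2\le C_0|s|,\qquad \eps\sup|s|\le C_0,\qquad
\int_XW_1(s)\,d\nu\le0 .
\]
If $s$ is $T$-invariant, it is orthogonal to $\ag$ in $L^2(\nu)$.
\end{lm}
\begin{proof}
By Lemma \ref{ident}, $\frac12\square|s|^2+W_1(s)+\eps|s|^2=0$. Also
$W_1(s)\ge W_0(s)\ge-C_0|s|$. The three inequalities follow, the second by the
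maximum principle and the third by \eqref{gaud}. If $s$ commutes with $a\in\ag$, then
Lemma \ref{ident} and Corollary \ref{autom} give
$\eps\int(s,a)\,d\nu=-\int(\Phi(0),a)\,d\nu=0$.
\end{proof}

\begin{lm}\label{C1}
A family of smooth Hermitian sections $s$ for which $|s|$ and $|\Phi(s)|$ are
uniformly bounded is bounded in $C^1$.
\end{lm}
\begin{proof}
Regard $H=e^s$ as a positive endomorphism of $\mathcal V$. By \eqref{Phi}, the
sections $H$, $H^{-1}$ and $i\Lambda\db(H^{-1}\partial H)$ are uniformly bounded. It
suffices to bound $d_AH$. Suppose that $L_l=\max|d_AH_l|\to\infty$ along a sequence,
the maxima being attained at points $x_l\to x$. Near $x$ take a unitary frame of
$\mathcal V$, and holomorphic coordinates which are orthonormal at $x$. The matrix
functions $H_l(x_l+z/L_l)$ have bounded gradient. By the equation and interior
estimates they are locally bounded in $L^p_2$ for every $p<\infty$. So a subsequence
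converges in $C^1_{\rm loc}(\C^n)$. The limit $H$ is bounded with bounded inverse,
has $dH(0)\ne0$, and solves $\sum_j\partial_{\bar j}(H^{-1}\partial_jH)=0$. It is
therefore smooth, and
\[
\sum_j\partial_{\bar j}\partial_jH=\sum_j(\partial_jH)^*H^{-1}\partial_jH\ge0,
\qquad\sum_j\partial_{\bar j}\partial_j\log\det H=0 .
\]
The bounded harmonic function $\log\det H$ is constant. For every vector $v$ the
function $v^*Hv$ is bounded and subharmonic. Hence the averages of $H$ over the
balls $B_R(z)$ increase, as $R\to\infty$, to a matrix $H_\infty\ge H(z)$, and by
boundedness $H_\infty$ does not depend on $z$. The averages of $H_\infty-H\ge0$ tend
to zero, so $H_\infty$ is a limit of values of $H$. Thus $\det H_\infty=\det H$.
Together with $0<H\le H_\infty$ this forces $H=H_\infty$, which contradicts
$dH(0)\ne0$.
\end{proof}

\subsection{Solving the perturbed equation}

We use the Leray--Schauder theorem in the following form \cite[Theorem 11.6]{GT}.
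\emph{Let $\mathcal B$ be a Banach space, and let
$S:\mathcal B\times[0,1]\to\mathcal B$ be continuous and compact, with
$S(\cdot,0)=0$. If the set of solutions of $s=S(s,t)$, $t\in[0,1]$, is bounded, then
$S(\cdot,1)$ has a fixed point.}

\begin{pr}\label{solve}
For every $\eps>0$, equation \eqref{pert} has a smooth $T$-invariant solution
$s_\eps$.
\end{pr}
\begin{proof}
Fix $p>2n$ and let $\eta\ge\eps$. By \eqref{box} and the maximum principle,
$\eta\sup|u|\le\sup|(\square+\eta)u|$ for smooth Hermitian $u$. Thus
$\square+\eta:L^p_2\to L^p$ is injective. It has the symbol of a self-adjoint
operator, hence index zero, so it has an inverse $R_\eta$. For smooth $v$, and then
by density for continuous $v$, we get
\[
\|R_\eta v\|_{C^0}\le\eta^{-1}\|v\|_{C^0},\qquad
\|\square R_\eta v\|_{C^0}\le2\|v\|_{C^0}.
\]
So the operators $R_\eta:C^0\to L^p_2$ are uniformly bounded. The inclusion
$L^p_2\subset C^1$ is compact, and by interpolation the norm of
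$R_\eta:C^0\to C^1$ tends to zero as $\eta\to\infty$.

Let $\mathcal B$ be the space of $T$-invariant Hermitian sections of class $C^1$.
Since $T$ preserves $\hat P$, $A$ and $\varphi$, it commutes with $\square$ and $f$.
Therefore
\[
S(s,t)=-R_{\eps/t}\,f(s)\quad(0<t\le1),\qquad S(s,0)=0
\]
defines a continuous compact map $\mathcal B\times[0,1]\to\mathcal B$. A fixed point
with $t>0$ is a smooth solution of $\Phi(s)+(\eps/t)s=0$. By Lemma \ref{apriori} it
satisfies $|s|\le C_0/\eps$ and $|\Phi(s)|\le C_0$. By Lemma \ref{C1} these fixed
points form a bounded subset of $\mathcal B$, and the Leray--Schauder theorem
applies.
\end{proof}

Choose $\eps_j\to0$, and put $s_j=s_{\eps_j}$ and $\ell_j=\sup|s_j|$. Suppose that
$(\ell_j)$ has a bounded subsequence. Along it $s_j$ is bounded in $C^1$ by Lemma
\ref{C1}, and then in $L^p_2$ by \eqref{semi}. A further subsequence converges in
$C^1$ to a solution of \eqref{semi} with $\eps=0$. This solution is smooth, and
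$e^{-s/2}\hat P$ is the reduction required in Theorem \ref{hard}. It remains to
exclude $\ell_j\to\infty$.

\subsection{The unbounded case}

Assume that $\ell_j\to\infty$, and put $\sigma_j=s_j/\ell_j$.

\begin{pr}\label{limit}
A subsequence of $(\sigma_j)$ converges almost everywhere to a section
$\sigma_{\xi,\rho}$ with $\xi\ne0$ and $w(\xi,\rho)\le0$.
\end{pr}
\begin{proof}
\emph{Step 1: the limit.} By \eqref{mono} and Lemma \ref{apriori},
\begin{equation}\label{key}
\int_XW_t(\sigma_j)\,d\nu\le\int_XW_{\ell_j}(\sigma_j)\,d\nu
=\frac1{\ell_j}\int_XW_1(s_j)\,d\nu\le0\qquad(t\le\ell_j).
\end{equation}
As $|\sigma_j|\le1$, the case $t=1$ bounds $\sigma_j$ in $L^2_1$. Pass to a
subsequence which converges weakly in $L^2_1$ and almost everywhere, with limit
$\sigma$. The local maximum principle \cite[Theorem 9.20]{GT} gives
$\sup u\le C(\|u\|_{L^1}+\sup(\square u)^+)$ for smooth functions $u\ge0$. For
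$u=|\sigma_j|^2$ we have $\sup u=1$ and $\square u\le2C_0/\ell_j\to0$. Hence
$\sigma\ne0$.

Fix $t$ and let $j\to\infty$ in \eqref{key}. The first term of \eqref{W} converges
boundedly almost everywhere. So do the operators $e^{-\frac\tau2\ad\sigma_j}$. It
follows that $e^{-\frac\tau2\ad\sigma_j}\partial\sigma_j$ converges weakly in
$L^2(X\times[0,t])$ to $e^{-\frac\tau2\ad\sigma}\partial\sigma$. Lower
semicontinuity of the norm gives $\int W_t(\sigma)\,d\nu\le0$. By monotone
convergence,
\begin{equation}\label{neg}
\int_XW_\infty(\sigma)\,d\nu\le0 .
\end{equation}
In particular \eqref{pos} holds almost everywhere.

\emph{Step 2: the reduction.} By \eqref{pos}, $d_A\sigma$ has values in the image of
$\ad\sigma$, so it is tangent to the $\hat K$-orbit of $\sigma$. For every
$\hat K$-invariant polynomial $I$ on $i\kg$, the chain rule then gives
$d(I(\sigma))=0$. These polynomials separate orbits, so almost everywhere $\sigma$
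takes its values in the orbit of a single $\xi\ne0$.

Thus $\sigma$ has constant eigenvalues on $\mathcal V$. The orthogonal projection
$\pi_\lambda$ onto the sum of its eigenspaces with eigenvalue at most $\lambda$ is a
polynomial in $\sigma$, so it is of class $L^2_1$. Taking adjoints in \eqref{pos}, we
can write $\db\sigma=[\chi,\sigma]$ for a $(0,1)$-form $\chi$ with values in
$\ug(\sigma)$. Then $\db\pi_\lambda=[\chi,\pi_\lambda]$. Since $\chi$ lowers
eigenvalues,
\[
(1-\pi_\lambda)\,\db\pi_\lambda=(1-\pi_\lambda)\,\chi\,\pi_\lambda=0 .
\]
By Theorem \ref{reg} in the Appendix, the flag $(\im\pi_\lambda)_\lambda$ agrees
almost everywhere with a meromorphic section $\rho$ of the flag bundle of
$\mathcal V$. It takes values in the closed complex submanifold
$\hat Q/\hat G(\xi)=\hat P/Z_{\hat K}(\xi)$, so $\rho$ is a meromorphic reduction. A
Hermitian endomorphism is determined by its eigenvalues and its flag. Hence
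$\sigma=\sigma_{\xi,\rho}$ almost everywhere. Finally $w(\xi,\rho)\le0$ by
\eqref{neg} and Lemma \ref{CW}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{hard}]
Like the $\sigma_j$, the non-zero limit $\sigma=\sigma_{\xi,\rho}$ is $T$-invariant
and orthogonal to $\ag$. We show that it belongs to $\ag$, which is a contradiction.

By semistability $w(\xi,\rho)=0$, so $(\xi,\rho)$ splits $\beta$. In particular
$\sigma$ is smooth on $X$. Let $\zeta\in\g_\beta$ be the section given by the
splitting. Each of $\zeta$ and $\sigma$ equals $\xi$ in some frame of $\hat Q^\rho$ at
any given point, so $\zeta-\sigma$ has values in $\ug(\sigma)$. The torus $T$
preserves $\g_\beta$ and fixes $\sigma$. Replacing $\zeta$ by its average over $T$, we
obtain a $T$-invariant $\zeta\in\g_\beta$ with values in $\sigma+\ug(\sigma)$.

By \eqref{unip} there is a unique smooth gauge transformation $u$ with values in
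$U(\sigma)$ such that $\Ad_u\sigma=\zeta$. By uniqueness $u$ commutes with $T$, so
$\Ad_u$ fixes the elements of $\ag$. The reduction $u\hat P$ induces $P_0$, because
$U(\xi)\subset G$. Its Hermitian sections are the images under $\Ad_u$ of those of
$\hat P$, so they include $\ag$ and $\zeta$. Hence $(u\hat P,\ag+\R\zeta)$ is
admissible. By maximality $\zeta\in\ag$, and therefore
$\sigma=\Ad_u^{-1}\zeta=\zeta\in\ag$.
\end{proof}

\section{Appendix: weakly holomorphic subbundles are meromorphic}

\begin{thry}[Uhlenbeck--Yau]\label{reg}
Let $\mathcal V$ be a holomorphic vector bundle on a complex manifold. Let $\pi$ be a
section of ${\rm End}\,\mathcal V$ which is locally bounded and locally of class
$L^2_1$, has constant rank, and satisfies $\pi^2=\pi$ and $(1-\pi)\db\pi=0$ almost
everywhere. Then $\im\pi$ agrees almost everywhere with a meromorphic section of the
Grassmann bundle of $\mathcal V$.
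\end{thry}

The statement is local, so we work with matrices. Fix their size, a rank $q$ and a
bound $M$; all constants may depend on these. A \emph{projection} will mean an
idempotent matrix of rank $q$ and Hilbert--Schmidt norm at most $M$. A
projection-valued function $\pi$ of class $L^2_1$ on an open subset of $\C^n$ is
\emph{weakly holomorphic} if $(1-\pi)\db\pi=0$. By Fubini's theorem, its restrictions
to almost all coordinate slices are again weakly holomorphic. We call a function
holomorphic if it agrees almost everywhere with a holomorphic one. Write $D_R$ for
the disc of radius $R$ about $0$, and $D=D_1$.

\subsection{Small energy implies holomorphy}

Given a constant projection $\pi_0$, let $\gamma(x)$ be the idempotent with image
$\im\pi(x)$ and kernel $\ker\pi_0$, at the points where these two spaces are
complementary.

\begin{lm}\label{small}
For every $n$ there are constants $R_n,\delta_n,C_n>0$ with the following property.
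If $\pi$ is weakly holomorphic on $D_{R_n}^n$ and
$\|\pi-\pi_0\|_{L^2_1}\le\delta_n$, then on $D^n$ the function $\gamma$ is defined
almost everywhere, holomorphic, and bounded by $C_n$.
\end{lm}

Before the proof we record two consequences of the lemma for a given $n$. First, by
rescaling, the conclusion holds on $D_L^n$ \emph{with the same bound $C_n$}, provided
that $\pi-\pi_0$ is small enough in $L^2_1(D^n_{LR_n})$, depending on $L$. Second:

\begin{co}\label{dens}
If $\pi$ is weakly holomorphic near $x\in\C^n$ and
$t^{2-2n}\int_{B_t(x)}|d\pi|^2\to0$ as $t\to0$, then $\im\pi$ is holomorphic near $x$.
For $n=1$ this applies at every point.
\end{co}

Indeed, rescale a small polydisc about $x$ to $D^n_{R_n}$. The energy becomes
arbitrarily small, and by the Poincar\'e inequality a suitable value of $\pi$ can
serve as $\pi_0$.

\begin{proof}[Proof of Lemma \ref{small}]
\emph{The case $n=1$.} Take $R_1=2$. The Cauchy transform $\mathcal C$ on $D_2$ is a
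right inverse of $\partial_{\bar z}$, and is bounded from $L^{4/3}$ to $L^4$ by the
Hardy--Littlewood--Sobolev inequality. By H\"older's inequality,
$v\mapsto\mathcal C(\pi_{\bar z}v)$ is an operator on $L^4$ of norm $O(\delta_1)$. So
for small $\delta_1$ there is a matrix function $v$ with
\[
v=1-\mathcal C(\pi_{\bar z}v),\qquad\|v-1\|_{L^4}=O(\delta_1).
\]
The product rule holds for $\pi v$, as one sees by mollifying $\pi$. It gives
$(\pi v)_{\bar z}=(1-\pi)\pi_{\bar z}v=0$. Thus $\pi v$ is holomorphic. It is
$O(\delta_1)$-close to $\pi_0$ in $L^2(D_2)$, hence uniformly on $D$. Consequently
$b=\pi v\pi_0+1-\pi_0$ is holomorphic and close to $1$ on $D$. It fixes $\ker\pi_0$.
It maps $\im\pi_0$ into $\im\pi$, and so onto it, as the ranks are equal. Therefore
$\gamma=b\pi_0b^{-1}$, which proves the case $n=1$.

\emph{The inductive step.} Write $x=(z,y)\in\C\times\C^{n-1}$. Let $L\ge2$ be a
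constant, to be chosen depending only on $n$. Put $R_n=\max(2L,3R_{n-1})$ and
$C=\max(C_1,C_{n-1})$. Apply the rescaled lemma to slices. By Chebyshev's inequality,
if $\delta_n$ is small enough, there are measurable sets $E\subset D$ and
$E'\subset D^{n-1}$, each of at least half the measure, such that
\begin{itemize}
\item for $z\in E$, the function $\gamma(z,\cdot)$ is holomorphic on $D_3^{n-1}$ and
bounded by $C$;
\item for $y\in E'$, the function $\gamma(\cdot,y)$ is holomorphic on $D_L$ and
bounded by $C$.
\end{itemize}
Give $E$ the normalized area measure $d\tau$. Let $p_N$ be the polynomials
orthonormal in $L^2(E,d\tau)$, with $\deg p_N=N$, and set
\[
c_N(y)=\int_E\gamma(z,y)\,\overline{p_N(z)}\,d\tau(z).
\]
These matrix functions are holomorphic on $D_3^{n-1}$ and bounded by $C$. We estimate
$p_N$ and $c_N$.

For $a\in\C$, the function $z\mapsto\log\frac{1+|a|}{|z-a|}$ is non-negative on $D$,
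and its integral over $D$ is bounded independently of $a$. So its mean over $E$ is at
most $\log\kappa$, for an absolute constant $\kappa$. Factoring $p_N$ into linear
factors and using Jensen's inequality, we get
\[
\sup_D\log|p_N|\le\int_E\log|p_N|\,d\tau+N\log\kappa\le N\log\kappa .
\]

For $y\in E'$ we may subtract from $\gamma(\cdot,y)$ its Taylor polynomial of degree
$N-1$ without changing $c_N(y)$. Cauchy's estimates then give
$|c_N|\le2CL^{-N}$ almost everywhere on $E'$. The function $\log(|c_N|/2C)$ is
plurisubharmonic and non-positive on $D_3^{n-1}$. For $y\in D^{n-1}$, the polydisc
$y+D_2^{n-1}$ lies in $D_3^{n-1}$, and $E'$ occupies at least the fraction
$\vartheta=\frac12\,4^{1-n}$ of it. The mean value inequality gives
\[
|c_N|\le2CL^{-\vartheta N}\qquad\text{on }D^{n-1}.
\]
Choose $L$ with $L^\vartheta\ge2\kappa$. Then $\Gamma(z,y)=\sum_Nc_N(y)p_N(z)$ is
holomorphic on $D^n$ and bounded by $C_n=4C$.

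It remains to identify $\Gamma$ with $\gamma$. For $y\in E'$ the function
$\gamma(\cdot,y)$ is a uniform limit of polynomials on $D$, so it equals its
orthogonal expansion on $E$. Thus $\Gamma=\gamma$ almost everywhere on $E\times E'$.
By the identity theorem in $y$, the same holds on $E\times D^{n-1}$. The identities
$\Gamma\pi_0=\Gamma$ and $\pi_0\Gamma=\pi_0$ then hold on all of $D^n$; they say that
$\Gamma$ is idempotent with kernel $\ker\pi_0$. For almost every $y$, the map
$\im\pi(\cdot,y)$ is holomorphic on $D$, by Corollary \ref{dens} in dimension one, and
it agrees with $\im\Gamma(\cdot,y)$ almost everywhere on $E$. So the two maps agree on
$D$, and $\gamma=\Gamma$ almost everywhere on $D^n$.
\end{proof}

\subsection{Removing the singular set}

We use two classical results; $\mathcal H^d$ denotes Hausdorff measure.

\medskip\noindent
\textbf{Density theorem} \cite[\S2.4.3]{EG}. \emph{If $u\in L^1_{\rm loc}(\R^N)$ and
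$0\le d<N$, then $t^{-d}\int_{B_t(x)}|u|\to0$ as $t\to0$ for $\mathcal H^d$-almost
every $x$.}

\medskip\noindent
\textbf{Levi's theorem} \cite{Le}, \cite[Chapter 1]{Siu}. \emph{Let
$\Omega\subset\C^{n-1}$ be a polydisc, $\Omega'\subset\Omega$ a non-empty open set, and
$0<a<b$. Every meromorphic function on}
\begin{equation}\label{hartogs}
\big(\{a<|z|<b\}\times\Omega\big)\cup\big(D_b\times\Omega'\big)
\end{equation}
\emph{extends meromorphically to $D_b\times\Omega$.}

\begin{proof}[Proof of Theorem \ref{reg}]
The case $n=1$ is Corollary \ref{dens}, so let $n\ge2$. Let $\Sigma$ be the closed set
of points near which $\im\pi$ is not holomorphic. By Corollary \ref{dens} and the
density theorem, $\mathcal H^{2n-2}(\Sigma)=0$.

Take a point of $\Sigma$ as the origin. The projection
$\C^n\setminus\{0\}\to\mathbb P^{n-1}$ is locally Lipschitz, so it maps
$\Sigma\setminus\{0\}$ to a null set. Hence some complex line through the origin meets
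$\Sigma$ nowhere else. Take it as the $z$-axis. For small $0<a<b$ and a small polydisc
$\Omega\ni0$, the set $\{a<|z|<b\}\times\Omega$ misses $\Sigma$. Let $\Omega'$ be the
set of $y\in\Omega$ for which $\overline D_b\times\{y\}$ misses $\Sigma$. It is open.
It has full measure in $\Omega$, because $\Sigma$ projects to a null set in
$\C^{n-1}$.

So $\im\pi$ is holomorphic on the connected open set \eqref{hartogs}, which has full
measure in $D_b\times\Omega$. By Levi's theorem, applied to the ratios of the Pl\"ucker
coordinates, it extends meromorphically to $D_b\times\Omega$.
\end{proof}

\end{document}
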